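# Quantum Ring and Sphere States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase modulation of two-mode squeezed vacuum (TMSV) states over a lossy thermal bosonic channel misses the entanglement-assisted capacity $C_{\rm EA}$ by the classical mutual information between two photon counts. We bound this gap from both sides, in closed form and for all channel parameters. Our upper bound is at most one third of the one obtained by Su et al. wherever theirs applies, and it is asymptotically exact in the noisy regime. We also bound the cost of a finite phase-shift keying (PSK) constellation without perturbation theory. We then replace the phase shifter by a $k$-mode interferometer, which turns ring states into *sphere states*, and show that: 1) the gap to $C_{\rm EA}$ is $\Theta(1/k)$; 2) under a maximum photon-number constraint, interferometers acting on an entangled state of fixed photon number are optimal among all entanglement-assisted codes up to $O(\log n)$ nats in $n$ channel uses. The second result gives the entanglement-assisted dispersion of the channel, which is strictly smaller than the mutual information variance of the TMSV state.

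## 1 Introduction

The entanglement-assisted capacity $C_{\rm EA}$ of the lossy thermal bosonic channel has long been known [1, 2], but its achievability proofs rely on encoders that are hard to build. Shi, Zhang and Zhuang showed that shifting the phase of one arm of a TMSV state is asymptotically optimal at high noise [3]. Su, Wang, Erdoğan, Zhang and Bloch called the resulting average state a quantum ring state and gave a closed-form lower bound on its Holevo information in a restricted parameter range [4]. That bound has since been applied to multiple-access channels [5]. It comes without a matching upper bound, so it does not tell how much phase modulation really loses.

Our first contribution is to determine this loss. Two pairs of closed-form bounds locate it within a factor that tends to one at high noise or low transmissivity, and within $0.73$ nats everywhere. A separate argument controls $m$-ary PSK for every $m$, with no remainder term.

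Our second contribution is to remove the loss while keeping the modulator passive and linear. We identify the best modulation by $k$-mode interferometers and the speed at which it approaches $C_{\rm EA}$. We then prove that no entanglement-assisted code obeying a maximum photon-number constraint has a better second-order rate than interferometric modulation. Second-order converses with entanglement assistance are known for finite-dimensional channels [6, 7]. For bosonic channels we are aware only of an achievability bound [8], which we improve for error probabilities below $1/2$.

## 2 Quantum Ring and Sphere States

The $(\eta,N_T)$-bosonic channel maps a mode $\hat a$ to $\hat b=\sqrt\eta\,\hat a+\sqrt{1-\eta}\,\hat c$, where $\hat c$ is thermal with mean photon number $N_T/(1-\eta)$. We assume only $0<\eta<1$ and $N_T>0$. Logarithms are natural, and $\mathbb H$, $\mathbb D$, $\mathbb I$ denote entropy, relative entropy and mutual information. We write $\tau_N$ both for the thermal state of mean $N$ and for its photon-number distribution, and we set
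$$g(x)\triangleq(x+1)\log(x+1)-x\log x,\qquad \beta(x)\triangleq g'(x)=\log\Big(1+\frac1x\Big),\qquad u(x)\triangleq x(x+1).$$

Let $|\psi_N\rangle\triangleq\sum_j\sqrt{\tau_N(j)}\,|j,j\rangle$ be the TMSV state, and fix $N_S>0$. Sending the signal arm of $\psi_{N_S}$ through the channel produces a zero-mean Gaussian state $\rho_{BI}$ of the output $B$ and the idler $I$. Its marginals are $\tau_{N_R}$ and $\tau_{N_S}$, and $\langle\hat b\,\hat\imath\rangle=\sqrt{\eta u(N_S)}$, where
$$N_R\triangleq\eta N_S+N_T .$$
Let $X$ and $Y$ be the photon counts of $B$ and $I$. The mean conditional variance of $X$ given $Y$ is
$$v\triangleq u(N_R)-\eta^2u(N_S)=u(N_T)+\eta N_S(2N_T+1-\eta)>0. \tag{1}$$

A unitary matrix $U\in\mathrm U(k)$ defines a passive interferometer $\Gamma(U)$ on $k$ modes, which commutes with $k$ uses of the channel. We define the *sphere state* of order $k$ as the Haar average
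$$\rho_k^{\rm sphere}\triangleq\int\Gamma(U)_{B^k}\,\rho_{BI}^{\otimes k}\,\Gamma(U)_{B^k}^\dagger\,dU=\sum_{x,y}\mathbb P(X_k=x,Y_k=y)\,\pi_x\otimes\pi_y . \tag{2}$$
Here $(X_k,Y_k)$ is the sum of $k$ independent copies of $(X,Y)$, and $\pi_x$ is the maximally mixed state of $x$ photons in $k$ modes. The second equality is proved in Lemma F2. For $k=1$ we recover the ring state $\rho^{\rm ring}$ of [4], whose diagonal form was found in [3].

Let $\rho_m$ be the average of $\rho_{BI}$ over the $m$ phase shifts $2\pi j/m$ of the signal arm.

**Proposition 1.** *Let $q\triangleq\eta N_S/(N_R+1)<1$. For every $m\ge1$,*
$$\mathbb D(\rho_m\|\rho^{\rm ring})\le g\Big(\frac{q^m}{1-q^m}\Big),\qquad 1-\big\|\sqrt{\rho_m}\sqrt{\rho^{\rm ring}}\big\|_1\le q^m .$$

*Proof.* See Appendix A. ∎

The corresponding fidelity estimate [4, Proposition 1] requires $N_T>\max\{\eta,\eta N_S-1\}$ and carries a perturbative remainder. Its base of decay is $\eta N_S/(N_T+1)$, which is larger than $q$.

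## 3 PSK-Modulated Communication with TMSV States

Alice modulates the signal arms of shared TMSV states, and Bob jointly measures the channel outputs and the idlers. All modulated states have the same entropy. The capacities of $m$-ary PSK and of continuous phase modulation are therefore the Holevo informations
$$\chi_m\triangleq\mathbb H(\rho_m)-\mathbb H(\rho_{BI}),\qquad\chi_{\rm ring}\triangleq\mathbb H(\rho^{\rm ring})-\mathbb H(\rho_{BI}).$$
The benchmark is $C_{\rm EA}=g(N_S)+g(N_R)-\mathbb H(\rho_{BI})$ [1, 2]. We have $\mathbb H(\rho_{BI})=g(\nu_1)+g(\nu_2)$, with
$$\nu_{1,2}\triangleq\frac{D-1\pm(N_R-N_S)}2,\qquad D\triangleq\sqrt{(N_R+N_S+1)^2-4\eta u(N_S)} .$$

**Theorem 1.** *The gap $\Delta\triangleq C_{\rm EA}-\chi_{\rm ring}$ equals $\mathbb I(X;Y)$. With $N_*\triangleq N_R+\eta(2N_S+1)/3$, it satisfies*
$$\frac{\eta^2N_S(N_S+1)}{2N_*(N_*+1)}\;\le\;\Delta\;\le\;\frac{\eta^2N_S(N_S+1)}{2N_T(N_T+1-\eta)}\;\triangleq\Delta_{\rm a}, \tag{3}$$
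$$g(N_R)-\tfrac12\log\big(2\pi e(v+\tfrac1{12})\big)\;\le\;\Delta\;\le\;g(N_R)-\tfrac12\log(1+4v)\;\triangleq\Delta_{\rm b}. \tag{4}$$

*Sketch of Proof.* For the upper bound in (3), we turn on the correlation between $X$ and $Y$ gradually, keeping both marginals fixed. The derivative of the mutual information is an average log odds ratio, which Pascal's rule bounds uniformly. For the upper bound in (4), the average collision probability of $X$ given $Y$ can be computed exactly. See Appendix B for the full proof. ∎

The ratio of the two sides of (3) tends to one as $\eta(N_S+1)/N_T\to0$. For example, they differ by less than $4\%$ whenever $\eta=0.01$ and $N_S\le1\le N_T$. The two sides of (4) always differ by at most $\frac12\log\frac{\pi e}2<0.73$ nats. As $N_S\to\infty$, (4) gives $\Delta=\frac12\log N_S+O(1)$, so phase modulation achieves only half of $C_{\rm EA}=\log N_S+O(1)$.

The next result compares Theorem 1 with the main bound of [4].

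**Proposition 2.** *Write the lower bound on $\chi_{\rm ring}$ in [4, Theorem 1] as $C_{\rm EA}-\Delta_{\rm prior}$. Throughout its range of validity, $\Delta_{\rm prior}\ge3\Delta_{\rm a}$.*

*Proof.* See Appendix C. ∎

The state $\rho^{\rm ring}$ is the diagonal part of $\rho_m$ in the Fock basis, so $\chi_{\rm ring}-\chi_m=\mathbb D(\rho_m\|\rho^{\rm ring})$. Proposition 1 and Theorem 1 then give, for all parameters and all $m$,
$$\chi_m\;\ge\;C_{\rm EA}-\min\{\Delta_{\rm a},\Delta_{\rm b}\}-g\Big(\frac{q^m}{1-q^m}\Big). \tag{5}$$
The finite-$m$ penalty in [4, Proposition 3] is obtained by discarding the remainder of a second-order expansion, whereas (5) involves no approximation. Phase shifts commute with the channel, so (5) also covers the round-trip model of [4]. One substitutes $\eta^2$ for $\eta$, and the noise accumulated over both passes for $N_T$.

## 4 Interferometer-Modulated Communication

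### 4.1 Modulation of TMSV Blocks

Suppose now that Alice applies an interferometer $\Gamma(U)$ to the signal arms of $k$ TMSV states. Let $\chi^{(k)}$ be the largest Holevo information per mode over all distributions of $U\in\mathrm U(k)$.

**Theorem 2.** *The Haar distribution attains $\chi^{(k)}$, and*
$$C_{\rm EA}-\chi^{(k)}=\frac{\mathbb I(X_k;Y_k)}k\le\frac1k\log\frac{u(N_R)}v\qquad\text{for all }k\ge1. \tag{6}$$
*Moreover, $\liminf_{k\to\infty}k\,(C_{\rm EA}-\chi^{(k)})\ge\frac12\log\frac{u(N_R)}v>0$.*

*Sketch of Proof.* By (2), the only correlation left in a sphere state is between the two total counts. The canonical correlations of these counts do not depend on $k$. See Appendix D. ∎

That restricted encoders can reach the entanglement-assisted capacity in the limit is not new. Shor's finite-dimensional protocol uses only sign changes and permutations [9]. Position-based coding only selects modes, although from exponentially many TMSV states [10]. Theorem 2 uses one TMSV state per channel use and gives the order of the gap exactly, with its asymptotic constant determined within a factor of two. The decomposition by total photon number also appears in Zhuang's study of block phase noise [11], where it leads to a penalty of order $(\log k)/k$.

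### 4.2 Optimality at Finite Blocklength

We next compare interferometers with arbitrary encoders. An $(n,M,\varepsilon)$ code consists of any shared state, $M$ encoding channels acting on Alice's share, and a measurement on Bob's share and the $n$ channel outputs. Its average error probability is at most $\varepsilon$. We impose a maximum photon-number constraint: every transmitted state is supported on at most $K\triangleq\lfloor nN_S\rfloor$ photons in total. A constraint of this type is natural here because a mean constraint allows rate to be traded against error [12]. Let $M^*(n,\varepsilon)$ be the largest $M$ for which such a code exists.

Let $\Psi_K$ be $\psi_{N_S}^{\otimes n}$ conditioned on a total of $K$ idler photons. It is the maximally entangled state of $K$ photons in $n$ modes, and its entanglement is at most $ng(N_S)$. A *sphere code* shares $\Psi_K$ and encodes each message with an interferometer.

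Set $h\triangleq(N_S-\nu_2)/D$, and define the quadratic polynomial
$$\begin{aligned}\mathcal V(b)\triangleq{}&u(\nu_1)\big[(1+h)\beta(N_R)+hb-\beta(\nu_1)\big]^2+u(\nu_2)\big[h\beta(N_R)+(1+h)b-\beta(\nu_2)\big]^2\\&+u(h)\,(2\nu_1\nu_2+\nu_1+\nu_2+1)\,\big[\beta(N_R)+b\big]^2 .\end{aligned}$$
We show in Appendix E that $V_{\rm TMSV}\triangleq\mathcal V(\beta(N_S))$ is the relative entropy variance of $\rho_{BI}$ with respect to $\rho_B\otimes\rho_I$.

**Theorem 3.** *Let $V\triangleq\min_{b\in\mathbb R}\mathcal V(b)$, and let $\Phi$ be the standard normal distribution function. For every $\varepsilon\in(0,1)$,*
$$\Big|\log M^*(n,\varepsilon)-nC_{\rm EA}-\sqrt{nV}\,\Phi^{-1}(\varepsilon)\Big|\le2\log n+O(1), \tag{7}$$
*and sphere codes achieve the lower bound in (7). Furthermore,*
$$0<V\le V_{\rm TMSV}-\eta^2\beta(N_R)^2\,N_S(N_S+1). \tag{8}$$

*Sketch of Proof.* In a Gaussian dilation of the channel, the information density is a linear function of photon counts. By symmetry, its law depends on the input only through the total photon number, however entangled that input may be. It can therefore be computed on a product Fock state, to which the Berry–Esseen theorem applies. Appendix E turns this into matching coding bounds. ∎

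Khabbazi Oskouei, Mancini and Wilde proved a second-order achievability bound under a mean energy constraint and asked whether it is tight [8]. At the TMSV state, their bound is $nC_{\rm EA}+\sqrt{nV_{\rm TMSV}}\,\Phi^{-1}(\varepsilon)+O(\log n)$. Sphere codes also obey the mean constraint, and by (8) they exceed this bound by $\Theta(\sqrt n)$ for $\varepsilon<1/2$. The gain resembles that of spherical over i.i.d. Gaussian codebooks for the classical Gaussian channel [13].

Fang and Song recently settled the second-order problem for finite-dimensional channels [7], as conjectured in [6]. They also express the information density as an observable on a dilation, but their estimates depend on the dimension and do not treat an energy constraint. Using symmetry in an entanglement-assisted converse goes back to [14]. Second-order rates of bosonic channels without entanglement assistance are studied in [15, 16].

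## 5 Conclusion

The loss of phase modulation is the mutual information between the received and idler photon counts, and Theorem 1 bounds it tightly for every lossy thermal bosonic channel. Interferometers spread a bounded loss over a whole block. With a resource of fixed photon number, they are second-order optimal.

These results concern the transmitter. Bob's measurement remains collective, and the resource $\Psi_K$ of Theorem 3 is non-Gaussian. Structured receivers for sphere codes and the coefficient of $\log n$ in (7) remain open.

## Appendix A. Proof of Proposition 1 (Distance between the $m$-ary PSK state and the ring state)

Let $N_0\triangleq\eta N_S/(N_T+1)<N_S$, so that $q=N_0/(N_0+1)$. Apply quantum-limited amplifiers to the two arms of $\psi_{N_0}$, with gains
$$G_1=N_T+1,\qquad G_2=\frac{N_S+1}{N_0+1}>1 .$$
The output is a zero-mean Gaussian state. Its mean photon numbers are $G_1(N_0+1)-1=N_R$ and $G_2(N_0+1)-1=N_S$, and $\langle\hat b\,\hat\imath\rangle^2=G_1G_2\,u(N_0)=\eta u(N_S)$. The output is therefore $\rho_{BI}$. Amplifiers commute with phase shifts, so by data processing it suffices to prove both bounds for the phase averages of $\psi_{N_0}$.

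The $m$-ary average of $\psi_{N_0}$ is a mixture of the orthogonal pure states
$$\sum_{l\ge0}\sqrt{p_l}\;|a+ml,\,a+ml\rangle,\qquad p_l\triangleq(1-q^m)q^{ml},\qquad a=0,\dots,m-1 .$$
The continuous average replaces each of these states by its diagonal and keeps the weights. The relative entropy between the two averages is thus the entropy of $(p_l)$, which is $g(q^m/(1-q^m))$. Their fidelity is
$$\Big(\sum_lp_l^2\Big)^{1/2}=\sqrt{\frac{1-q^m}{1+q^m}}\ge1-q^m .\qquad∎$$

## Appendix B. Proof of Theorem 1 (Holevo information of the ring state)

By (2), $\mathbb H(\rho^{\rm ring})=\mathbb H(X,Y)$. Since $\mathbb H(X)=g(N_R)$ and $\mathbb H(Y)=g(N_S)$, we obtain
$$\Delta=\mathbb I(X;Y)=g(N_R)-\mathbb H(X|Y).$$

### B.1 Upper bound in (3)

Let $\kappa\triangleq\eta u(N_S)$. For $t\in[0,\kappa]$, define
$$Q_t(s,w)\triangleq\big(1+N_R(1-s)\big)\big(1+N_S(1-w)\big)-t(1-s)(1-w). \tag{9}$$
By Lemma F1, $1/Q_\kappa$ is the generating function of $(X,Y)$. Put
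$$a_t=(1+N_R)(1+N_S)-t,\qquad b_t=N_R(1+N_S)-t,\qquad c_t=N_S(1+N_R)-t .$$
These decrease in $t$, and
$$a_t>b_t\ge b_\kappa=N_T(N_S+1)>0,\qquad a_t>c_t\ge c_\kappa=N_S(N_T+1-\eta)>0.$$
Direct expansion gives $a_tQ_t=(a_t-b_ts)(a_t-c_tw)-tsw$. Expanding $1/Q_t$ as a geometric series in $tsw$, its coefficients are
$$p_t(x,y)=\frac1{a_t}\Big(\frac{b_t}{a_t}\Big)^x\Big(\frac{c_t}{a_t}\Big)^yF(x,y),\qquad F(x,y)\triangleq\sum_j\binom xj\binom yjz_t^j,\qquad z_t\triangleq\frac t{b_tc_t}.$$
The series converges at $s=w=1$ because $(a_t-b_t)(a_t-c_t)>t$. Hence $p_t$ is a distribution with marginals $\tau_{N_R}$ and $\tau_{N_S}$. Let $I(t)$ be its mutual information, so that $I(0)=0$ and $I(\kappa)=\Delta$.

We have $\partial_tQ_t^{-1}=(1-s)(1-w)Q_t^{-2}$, and $Q_t^{-2}$ generates the convolution $p_t*p_t$. Summation by parts gives
$$I'(t)=\sum_{x,y}\partial_tp_t(x,y)\,\log p_t(x,y)=\sum_{x,y}(p_t*p_t)(x,y)\,\log\frac{F(x+1,y+1)\,F(x,y)}{F(x+1,y)\,F(x,y+1)} . \tag{10}$$
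The termwise operations are justified by two facts, both uniform in $t$. First, $|\log p_t(x,y)|=O(1+x+y)$, because $F\ge1$. Second, $p_t*p_t$ decays exponentially in $x+y$, because its marginals are fixed negative binomial distributions.

Write $F_{ij}\triangleq F(x+i,y+j)$. Pascal's rule gives $F_{11}-F_{10}-F_{01}+F_{00}=z_tF_{00}$. Since $F_{00}\le\min\{F_{10},F_{01}\}$,
$$F_{11}F_{00}=F_{10}F_{01}-(F_{10}-F_{00})(F_{01}-F_{00})+z_tF_{00}^2\le(1+z_t)F_{10}F_{01}.$$
By (10), $I'(t)\le\log(1+z_t)\le t/(b_\kappa c_\kappa)$. Integrating gives $\Delta\le\kappa^2/(2b_\kappa c_\kappa)=\Delta_{\rm a}$.

### B.2 Lower bound in (3)

Let $Z\triangleq\eta(Y-N_S)$. Given $Y$, the count $X$ has mean $N_R+Z$, so $\mathbb H(X|Y)\le\mathbb E\,g(N_R+Z)$. Since $\mathbb EZ=0$ and $g''=-1/u$, Taylor's formula gives
$$\Delta\ge\mathbb E\int_0^1\frac{(1-t)Z^2}{u(N_R+tZ)}\,dt .$$
The weight $(1-t)Z^2$ has total mass $\eta^2u(N_S)/2$. Under the normalized weight, $tZ$ has mean $\mathbb EZ^3/(3\,\mathbb EZ^2)=\eta(2N_S+1)/3$. The function $1/u$ is convex on $(0,\infty)$, so Jensen's inequality gives $\Delta\ge\eta^2u(N_S)/(2u(N_*))$.

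### B.3 Bounds in (4)

For real $a$, we have $|1+a(1-e^{i\theta})|^2=1+4u(a)\varsigma$, where $\varsigma\triangleq\sin^2(\theta/2)$. Parseval's identity and Lemma F1 give
$$\sum_x\mathbb P(x|y)^2=\frac1{2\pi}\int_0^{2\pi}\frac{\big(1+4u(N_T-\eta)\varsigma\big)^y}{\big(1+4u(N_T)\varsigma\big)^{y+1}}\,d\theta .$$
Average over $y\sim\tau_{N_S}$, and note that $(N_S+1)u(N_T)-N_Su(N_T-\eta)=v$. This yields
$$\mathbb E\sum_x\mathbb P(x|Y)^2=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{1+4v\varsigma}=\frac1{\sqrt{1+4v}} .$$
By Jensen's inequality, $\mathbb H(X|Y)\ge-\log\mathbb E\sum_x\mathbb P(x|Y)^2=\frac12\log(1+4v)$, which is the upper bound.

An integer-valued variable of variance $\sigma^2$ has entropy at most $\frac12\log(2\pi e(\sigma^2+\frac1{12}))$. To see this, add independent uniform noise on $[0,1]$ and compare with a Gaussian. The lower bound follows from $\mathbb E\operatorname{Var}(X|Y)=v$ and the concavity of the logarithm. ∎

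## Appendix C. Proof of Proposition 2 (Comparison with the earlier bound)

The bound of [4] assumes $N_T>\eta$, which is equivalent to $z\triangleq\eta/(N_T(N_T+1-\eta))<1$. We have
$$1-z=\frac{(N_T+1)(N_T-\eta)}{N_T(N_T+1-\eta)},\qquad1+N_Tz=\frac{N_T+1}{N_T+1-\eta},\qquad\Delta_{\rm a}=\frac{\eta z\,u(N_S)}2 .$$
With these substitutions, [4, Theorem 1] reads $\Delta_{\rm prior}=T_1+T_2+T_3$, where
$$\begin{aligned}T_1&=g(N_R)-g(N_T)-\eta N_S\,\beta(N_T),\\T_2&=-\eta N_S(2N_S+1)\log(1-z),\\T_3&=-N_S\big[N_T\log(1-z)+\log(1+N_Tz)\big].\end{aligned}$$
Since $g''\ge-1/u(N_T)$ on $[N_T,\infty)$, we get $T_1\ge-\eta^2N_S^2/(2u(N_T))\ge-\eta zN_S^2/2$. Next, $T_2\ge\eta zN_S(2N_S+1)$. Finally,
$$T_3=N_S\int_0^z\frac{u(N_T)\,t}{(1-t)(1+N_Tt)}\,dt\ge\frac{N_S\,u(N_T)\,z^2}{2(1+N_Tz)}=\frac{\eta zN_S}2 .$$
Adding the three bounds gives $\Delta_{\rm prior}\ge\frac32\eta z\,u(N_S)=3\Delta_{\rm a}$. ∎

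## Appendix D. Proof of Theorem 2 (Holevo information of sphere states)

For any distribution of $U$, a further Haar average maps the average state to $\rho_k^{\rm sphere}$ and cannot lower its entropy. The Haar distribution is therefore optimal.

Let $d_x$ be the rank of $\pi_x$. By (2),
$$\mathbb H(\rho_k^{\rm sphere})=\mathbb H(X_k,Y_k)+\mathbb E\log d_{X_k}+\mathbb E\log d_{Y_k}.$$
Likewise, $kg(N_R)=\mathbb H(X_k)+\mathbb E\log d_{X_k}$ and $kg(N_S)=\mathbb H(Y_k)+\mathbb E\log d_{Y_k}$. Subtracting gives the identity in (6).

For the inequality we use the classical Lancaster expansion of the bivariate negative binomial law [17], whose short derivation we include. For small $|\zeta|$, define $s$ and $e_\zeta$ by
$$\zeta=\frac{\sqrt{u(N_R)}\,(1-s)}{1+N_R(1-s)},\qquad e_\zeta(x)\triangleq\frac{s^x}{\mathbb E\,s^{X_k}}=s^x\big(1+N_R(1-s)\big)^k .$$
Define $\tilde e_\zeta$ in the same way from $N_S$ and $Y_k$. Let $r\triangleq\eta\sqrt{u(N_S)/u(N_R)}$ be the correlation coefficient of $X$ and $Y$. The generating function $Q_\kappa^{-k}$ of $(X_k,Y_k)$ gives
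$$\mathbb E[e_\zeta(X_k)e_{\zeta'}(X_k)]=\mathbb E[\tilde e_\zeta(Y_k)\tilde e_{\zeta'}(Y_k)]=(1-\zeta\zeta')^{-k},\qquad\mathbb E[e_\zeta(X_k)\tilde e_{\zeta'}(Y_k)]=(1-r\zeta\zeta')^{-k}.$$
The coefficient of $\zeta^j$ in $e_\zeta$ or $\tilde e_\zeta$ is a polynomial of degree $j$. Dividing it by $\binom{k+j-1}j^{1/2}$ yields orthonormal (Meixner) polynomials $P_j$ and $\tilde P_j$, which satisfy
$$\mathbb E[P_i(X_k)\tilde P_j(Y_k)]=r^j\delta_{ij}.$$
Both families are complete because the marginals have exponential tails. Computing the Hilbert–Schmidt norm of the conditional expectation operator in the point basis and in the polynomial basis gives
$$\sum_{x,y}\frac{\mathbb P(X_k=x,Y_k=y)^2}{\mathbb P(X_k=x)\,\mathbb P(Y_k=y)}=\sum_{j\ge0}r^{2j}=\frac1{1-r^2}=\frac{u(N_R)}v .$$
By Jensen's inequality, $\mathbb I(X_k;Y_k)$ is at most the logarithm of this sum.

Finally, the standardized pair $(X_k,Y_k)$ converges in law to a Gaussian pair with correlation $r$. Relative entropy is jointly lower semicontinuous under weak convergence. Hence $\liminf_k\mathbb I(X_k;Y_k)\ge-\frac12\log(1-r^2)$. ∎

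## Appendix E. Proof of Theorem 3 (Second-order optimality of sphere codes)

We abbreviate $\beta_R\triangleq\beta(N_R)$, $\beta_S\triangleq\beta(N_S)$, $\beta_i\triangleq\beta(\nu_i)$, $\psi\triangleq\psi_{N_S}$ and $\sigma\triangleq(\tau_{N_R}\otimes\tau_{N_S})^{\otimes n}$.

### E.1 The information density

Comparing second moments shows that $\rho_{BI}=S(\tau_{\nu_1}\otimes\tau_{\nu_2})S^\dagger$, where $S=\exp[\xi(\hat b^\dagger\hat\imath^\dagger-\hat b\,\hat\imath)]$ and $\sinh^2\xi=h>0$. Both $\nu_i$ are positive, since $\nu_1(\nu_2+1)=N_T(N_S+1)$ and $\nu_2(\nu_1+1)=N_S(N_T+1-\eta)$. Purify $\rho_{BI}$ with two modes $F=F_1F_2$:
$$|\Omega\rangle\triangleq\sum_{j_1,j_2}\sqrt{\tau_{\nu_1}(j_1)\tau_{\nu_2}(j_2)}\;S|j_1,j_2\rangle_{BI}\,|j_1,j_2\rangle_F .$$
The map $W|y\rangle\triangleq\tau_{N_S}(y)^{-1/2}\langle y|_I|\Omega\rangle$ is an isometry from the channel input to $BF$, and $(W\otimes1)\psi=\Omega$. Since $\psi$ has full Schmidt rank, $W$ dilates the channel.

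Counting photons in the four modes of $\Omega$ gives random variables $(X,Y,J_1,J_2)$. They satisfy $X-Y=J_1-J_2$, because $S$ conserves the photon-number difference. Define
$$L\triangleq\log\frac{\tau_{\nu_1}(J_1)\,\tau_{\nu_2}(J_2)}{\tau_{N_R}(X)\,\tau_{N_S}(Y)}=\beta_RX+\beta_SY-\beta_1J_1-\beta_2J_2+\text{const}.$$
Then $\mathbb EL=C_{\rm EA}$. Since $(\log\rho_F)\Omega=(\log\rho_{BI})\Omega$, the variance of $L$ is the relative entropy variance of $\rho_{BI}$ with respect to $\rho_B\otimes\rho_I$.

The relation $S^\dagger\hat\imath S=\sqrt{1+h}\,\hat\imath+\sqrt h\,\hat b^\dagger$ gives
$$Y=hJ_1+(1+h)J_2+h+Z,\qquad X=(1+h)J_1+hJ_2+h+Z .$$
Given the independent variables $J_1$ and $J_2$, the term $Z$ has mean zero and variance $u(h)[(J_1+1)(J_2+1)+J_1J_2]$. It follows that
$$\mathcal V(b)=\operatorname{Var}\big(L+(b-\beta_S)Y\big). \tag{11}$$
In particular, $V_{\rm TMSV}=\operatorname{Var}L$.

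Substituting $Y=X-J_1+J_2$ turns $L$ into an observable on $BF$ alone. Let $\hat L_n$ be its sum over $n$ channel uses, let $W_n\triangleq W^{\otimes n}$, and let $\Pi_j$ project onto a total of $j$ photons.

**Lemma E1.** *Let $L_1,\dots,L_n$ be independent, with $L_i$ distributed as $L$ given $Y=y_i$. The law $\mathbb P_j$ of their sum $\Sigma$ depends only on $j=\sum_iy_i$. For every bounded function $f$,*
$$W_n^\dagger f(\hat L_n)W_n=\sum_j\mathbb E_j[f(\Sigma)]\,\Pi_j .$$

*Proof.* The vector $\Omega^{\otimes n}$ is obtained by applying $S^{\otimes n}$ to TMSV states on $BF_1$ and $IF_2$. Both $S^{\otimes n}$ and products of identical TMSV states are invariant under $\Gamma(U)\otimes\Gamma(\bar U)$. Hence $\Omega^{\otimes n}$ is invariant under $\Gamma(U)_B\otimes\Gamma(\bar U)_I\otimes\Gamma(\bar U)_{F_1}\otimes\Gamma(U)_{F_2}$. Comparing with the invariance of $\psi^{\otimes n}$ gives
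$$W_n\Gamma(U)=\big(\Gamma(U)_B\otimes\Gamma(\bar U)_{F_1}\otimes\Gamma(U)_{F_2}\big)W_n .$$
The observable $\hat L_n$ depends only on the total counts in $B^n$, $F_1^n$ and $F_2^n$, which these unitaries preserve. Thus $W_n^\dagger f(\hat L_n)W_n$ commutes with every $\Gamma(U)$. The $j$-photon subspaces carry inequivalent irreducible representations of $\mathrm U(n)$, so Schur's lemma makes this operator a scalar on each of them. Evaluating the scalar on $|y_1,\dots,y_n\rangle$ proves both claims. ∎

**Lemma E2.** *There are constants $m_0$, $\lambda\ge\eta\beta_R$, $v_0>0$ and $v_1\ge0$ such that*
$$\mathbb E[L|Y=y]=m_0+\lambda y,\qquad\operatorname{Var}(L|Y=y)=v_0+v_1y .$$
*Moreover, $m_0+\lambda N_S=C_{\rm EA}$ and $v_0+v_1N_S=V=V_{\rm TMSV}-\lambda^2u(N_S)$.*

*Proof.* All conditional moments are finite because $L$ has exponential tails. By Lemma E1 with $n=2$, the inputs $(y+1,0)$ and $(y,1)$ give the same law. The conditional mean and variance therefore have constant increments in $y$, and $v_1\ge0$ because variances are nonnegative.

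Given $Y=0$, the outcomes $(X,J_1,J_2)=(0,0,0)$ and $(0,1,1)$ both have positive probability. Their values of $L$ differ by $\beta_1+\beta_2$, so $v_0>0$.

Averaging over $Y$ gives $m_0+\lambda N_S=C_{\rm EA}$. The law of total variance and (11) give
$$\mathcal V(b)=v_0+v_1N_S+(\lambda+b-\beta_S)^2u(N_S),$$
which proves the formulas for $V$.

To bound $\lambda$, let $\rho_B^y$ and $\rho_F^y$ be the marginals of the pure state $W|y\rangle$. They have equal entropy, which is at most $g(\eta y+N_T)$. Since $\rho_F\ge\tau_{N_S}(y)\rho_F^y$, we have $\mathbb D(\rho_F^y\|\rho_F)\le-\log\tau_{N_S}(y)$. Therefore
$$\begin{aligned}m_0+\lambda y&=-\log\tau_{N_S}(y)-\mathbb D(\rho_F^y\|\rho_F)+\mathbb D(\rho_B^y\|\tau_{N_R})\\&\ge\mathbb D(\rho_B^y\|\tau_{N_R})\ge\beta_R(\eta y+N_T)-g(\eta y+N_T).\end{aligned}$$
Dividing by $y$ and letting $y\to\infty$ gives $\lambda\ge\eta\beta_R$. ∎

Lemma E2 proves (8). Now let $t_n\triangleq nC_{\rm EA}+\sqrt{nV}\,\Phi^{-1}(\varepsilon)$.

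**Lemma E3.** *There is a constant $c$ such that, for all large $n$,*
$$\min_{j\le K}\mathbb P_j(\Sigma\le t_n+c)\ge\varepsilon+\frac2{\sqrt n},\qquad\mathbb P_K(\Sigma\le t_n-c)\le\varepsilon-\frac2{\sqrt n}.$$

*Proof.* For $j\le K$, choose the $y_i$ of Lemma E1 to be at most $\lceil N_S\rceil$. The summands then have uniformly bounded third moments and variances at least $v_0$. Their sum has mean $\mu_j=nm_0+\lambda j$ and variance $s_j^2=nv_0+v_1j\le nV$. The Berry–Esseen theorem gives
$$\mathbb P_j(\Sigma\le t)=\Phi\big((t-\mu_j)/s_j\big)+O(n^{-1/2}),$$
uniformly in $t$ and $j\le K$. With $d\triangleq nN_S-j\ge0$,
$$t_n-\mu_j-s_j\Phi^{-1}(\varepsilon)=\lambda d+(\sqrt{nV}-s_j)\,\Phi^{-1}(\varepsilon),\qquad0\le\sqrt{nV}-s_j\le\frac{v_1d}{\sqrt{nV}} .$$
Because $\lambda>0$, for large $n$ the first expression is nonnegative for all $j\le K$. For $j=K$ it is at most $\lambda+1$. Consequently,
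$$\frac{t_n+c-\mu_j}{s_j}\ge\Phi^{-1}(\varepsilon)+\frac c{\sqrt{nV}},\qquad\frac{t_n-c-\mu_K}{s_K}\le\Phi^{-1}(\varepsilon)-\frac{c-\lambda-1}{\sqrt{nV}},$$
where the second inequality holds for $c\ge\lambda+1$. A sufficiently large constant $c$ absorbs the Berry–Esseen error. ∎

### E.2 Converse

**Lemma E4.** *Every $(n,M,\varepsilon)$ code satisfies, for all $\gamma>0$,*
$$\sqrt{1-\varepsilon}\le\max_{j\le K}\sqrt{\mathbb E_j\big[(1+\gamma e^{-\Sigma})^{-2}\big]}+\sqrt{\frac\gamma{4M}} .$$

*Proof.* Let $f(\ell)\triangleq(1+e^\ell/\gamma)^{-1}$. We first show that
$$\operatorname{tr}_{F^n}\big[f(\hat L_n)\,|\Omega\rangle\langle\Omega|^{\otimes n}f(\hat L_n)\big]\le\frac\gamma4\,\sigma . \tag{12}$$
Let $\mathbf a$ and $\mathbf j$ index the Fock bases of $B^nI^n$ and $F^n$. Let $\sigma_{\mathbf a}$ and $p_{\mathbf j}$ be the corresponding eigenvalues of $\sigma$ and $\rho_F^{\otimes n}$. Then
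$$f(\hat L_n)\Omega^{\otimes n}=\sum_{\mathbf a,\mathbf j}\sqrt{\sigma_{\mathbf a}}\,G_{\mathbf a\mathbf j}\,|\mathbf a\rangle|\mathbf j\rangle,\qquad G_{\mathbf a\mathbf j}=\frac{\sqrt\gamma}2\operatorname{sech}\Big(\frac12\log\frac{p_{\mathbf j}}{\gamma\sigma_{\mathbf a}}\Big)\langle\mathbf a|S^{\otimes n}|\mathbf j\rangle .$$
We use the standard Fourier bound for a Schur multiplier. Since $\operatorname{sech}(\ell/2)=\int e^{i\ell t}\operatorname{sech}(\pi t)\,dt$,
$$G=\frac{\sqrt\gamma}2\int_{\mathbb R}\operatorname{sech}(\pi t)\;\gamma^{-it}\sigma^{-it}\,S^{\otimes n}\,(\rho_F^{\otimes n})^{it}\,dt .$$
The integral is an average of unitaries, so $\|G\|\le\sqrt\gamma/2$. The left side of (12) equals $\sigma^{1/2}GG^\dagger\sigma^{1/2}$, which proves (12).

Now consider a code with decoder $\{\Lambda_w\}$, and let $R$ be Bob's share of the entanglement. Its state $\rho_R$ does not depend on the message $w$. Let $\phi_w$ purify the joint state of the channel input and $R$, with purifying system $R'$. Split $W_n\phi_w$ into $f(\hat L_n)W_n\phi_w$ and $(1-f)(\hat L_n)W_n\phi_w$. The triangle inequality gives
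$$\sqrt{1-\varepsilon}\le\Big(\frac1M\sum_w\big\|(1-f)(\hat L_n)W_n\phi_w\big\|^2\Big)^{1/2}+\Big(\frac1M\sum_w\big\|\Lambda_w^{1/2}f(\hat L_n)W_n\phi_w\big\|^2\Big)^{1/2}.$$
By Lemma E1 and the photon-number constraint, the first term is at most the maximum in the statement.

For the second term, note that $\phi_w$ is supported on a finite-dimensional input subspace. Hence $\phi_w=(1\otimes O_w)\psi^{\otimes n}$ for a bounded operator $O_w:I^n\to RR'$. Conjugate (12) by $O_w$ and trace out $R'$. The marginal of $f(\hat L_n)W_n\phi_w$ on $B^nR$ is then at most $\frac\gamma4\tau_{N_R}^{\otimes n}\otimes\rho_R$. Since $\sum_w\Lambda_w=1$, the second term is at most $\sqrt{\gamma/(4M)}$. ∎

Take $\gamma=ne^{t_n+c}$. Then $(1+\gamma e^{-\Sigma})^{-2}\le\mathbf 1\{\Sigma>t_n+c\}+n^{-2}$. By Lemma E3, the first term in Lemma E4 is at most
$$\sqrt{1-\varepsilon-\frac2{\sqrt n}+\frac1{n^2}}<\sqrt{1-\varepsilon}-\frac1{2\sqrt n}.$$
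Lemma E4 then forces $M<n\gamma$, that is, $\log M<t_n+c+2\log n$.

### E.3 Achievability

Let $P\triangleq\mathbb P(Y_n=K)$. Stirling's formula for the negative binomial distribution gives $P=\Theta(n^{-1/2})$. Sending the signal arms of $\Psi_K$ through the channel produces
$$\omega=\frac1P\sum_{\mathbf j}p_{\mathbf j}\,|e_{\mathbf j}\rangle\langle e_{\mathbf j}|,\qquad|e_{\mathbf j}\rangle\triangleq(1\otimes\Pi_K)\,S^{\otimes n}|\mathbf j\rangle .$$
By Lemma F2, the Haar average of $\omega$ over interferometers on $B^n$ is
$$\bar\omega=\sum_x\mathbb P(X_n=x\,|\,Y_n=K)\,\pi_x\otimes\pi_K .$$
Since $\sigma=\sum_{x,y}\mathbb P(X_n=x)\,\mathbb P(Y_n=y)\,\pi_x\otimes\pi_y$, we have $\bar\omega\le\sigma/P^2$.

Each nonzero $e_{\mathbf j}$ has $K$ idler photons. Because $S$ conserves the photon-number difference, it also has a definite number of output photons. It is therefore an eigenvector of $\sigma$, with an eigenvalue that we denote by $\sigma(\mathbf j)$. The law $\mathbb P_K$ is that of $\log(p_{\mathbf j}/\sigma(\mathbf j))$ when $\mathbf j$ has probability $p_{\mathbf j}\|e_{\mathbf j}\|^2/P$.

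Set $t\triangleq t_n-c$, and let $T$ project onto the closed span of the nonzero $e_{\mathbf j}$ with $p_{\mathbf j}>e^t\sigma(\mathbf j)$. By Lemma E3,
$$\operatorname{tr}(\omega T)\ge\mathbb P_K(\Sigma>t)\ge1-\varepsilon+\frac2{\sqrt n}.$$
In each eigenspace of $\sigma$, the rank of $T$ is at most the number of selected indices $\mathbf j$. Thus $\operatorname{tr}(\sigma T)\le\sum_{\mathbf j}e^{-t}p_{\mathbf j}=e^{-t}$, and so $\operatorname{tr}(\bar\omega T)\le e^{-t}/P^2$.

Draw $U_1,\dots,U_M$ independently from the Haar measure. Decode with the square-root measurement built from the operators $\Gamma(U_w)T\Gamma(U_w)^\dagger$. All states and tests are block diagonal in the output photon number, with finite-dimensional blocks. The Hayashi–Nagaoka inequality [18, Lemma 2] states that, for $0\le A\le1$, $A'\ge0$ and $\delta>0$,
$$1-(A+A')^{-1/2}A(A+A')^{-1/2}\le(1+\delta)(1-A)+(2+\delta+\delta^{-1})A' .$$
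With $\delta=n^{-1/2}$, the expected error probability is at most
$$\Big(1+\frac1{\sqrt n}\Big)\Big(\varepsilon-\frac2{\sqrt n}\Big)+4\sqrt n\,M\operatorname{tr}(\bar\omega T)\le\varepsilon-\frac1{\sqrt n}+\frac{4\sqrt n\,Me^{-t}}{P^2}.$$
This is at most $\varepsilon$ for $M=\lfloor e^tP^2/(4n)\rfloor$. Some choice of interferometers therefore gives an $(n,M,\varepsilon)$ code with $\log M\ge t_n-2\log n-O(1)$. Every codeword contains exactly $K$ photons, so the constraint is met. ∎

## Appendix F. Auxiliary Results (Photon statistics and Haar averages)

**Lemma F1.** *For $|s|,|w|\le1$,*
$$\mathbb E[s^X|Y=y]=\frac{\big(1+(N_T-\eta)(1-s)\big)^y}{\big(1+N_T(1-s)\big)^{y+1}},\qquad\mathbb E[s^Xw^Y]=\frac1{Q_\kappa(s,w)},$$
*where $Q_\kappa$ is given by (9) with $\kappa=\eta u(N_S)$.*

*Proof.* Given $Y=y$, the channel input is $|y\rangle$. The channel is a pure loss of transmissivity $\eta/(N_T+1)$ followed by a quantum-limited amplifier of gain $N_T+1$, as one checks on second moments. The loss thins the photon number binomially. The amplifier maps $j$ photons to a count with generating function $s^j/(1+N_T(1-s))^{j+1}$. Composing the two gives the first formula. Summing it against $\tau_{N_S}(y)w^y$ gives the second. ∎

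**Lemma F2.** *Let $\omega$ be a state of $B^kI^k$ that is invariant under $\Gamma(U)\otimes\Gamma(\bar U)$ for all $U\in\mathrm U(k)$. Then*
$$\int\Gamma(U)_{B^k}\,\omega\,\Gamma(U)_{B^k}^\dagger\,dU=\sum_{x,y}\operatorname{tr}[\omega(\Pi_x\otimes\Pi_y)]\;\pi_x\otimes\pi_y .$$
*This applies to $\rho_{BI}^{\otimes k}$ and to its normalized restriction to a fixed total idler photon number.*

*Proof.* The average is invariant under $\Gamma(U)\otimes1$ and under $\Gamma(U)\otimes\Gamma(\bar U)$, hence under all of $\mathrm U(k)\times\mathrm U(k)$. The ranges of the projectors $\Pi_x\otimes\Pi_y$ carry pairwise inequivalent irreducible representations of this group. Schur's lemma gives the stated form, and the weights are unchanged because interferometers conserve photon number.

For the last claim, $\psi_{N_S}^{\otimes k}$ is proportional to $\exp\big(\sqrt{N_S/(N_S+1)}\sum_l\hat a_l^\dagger\hat\imath_l^\dagger\big)|0\rangle$, which is invariant under $\Gamma(U)\otimes\Gamma(\bar U)$. The channel and the projectors $1\otimes\Pi_y$ commute with this action. ∎
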